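\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\x}{{\bf x}}
\newcommand{\n}{{\bf n}}
\begin{document}

\title{Determining wall potentials from depletion forces beyond the dilute limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depletion potential of a colloidal sphere near a planar wall is shown to
determine, uniquely and stably, both the unknown interaction of the macromolecules
with the wall and their undisturbed density profile. The proof uses no approximate
density functional or closure and admits dispersion tails. For hard-sphere
macromolecules and moderate adsorption it covers packing fractions up to $1/16$ if
the colloid is sufficiently large, and every colloid at least as large as a
macromolecule at low density. For a flat probe the wall potential is determined at
every density. An explicit bound, valid to all orders in the density, limits the
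purely entropic barrier to $0.44\,k_BT$ under conditions for which about
$0.75\,k_BT$ has been measured.
\end{abstract}

\maketitle

Macromolecules added to a colloidal suspension help to decide whether the colloids
stay dispersed, aggregate, or deposit on a substrate. Asakura and Oosawa traced this
to the exclusion of macromolecules of radius $r$ from gaps narrower than $2r$, which
produces an attraction \cite{AO}. Correlations among the macromolecules add a
repulsive barrier. It has been calculated by virial expansion \cite{Mao} and by
density functional theory (DFT), which yields the depletion potential
$\Phi_{dep}(z)$ of a sphere of radius $R$ at distance $z$ from a wall in terms of
the density profile without the sphere \cite{DFT}. A barrier also arises if
macromolecules accumulate at an attractive surface \cite{Bechinger,Louis}.
Bechinger {\em et al.} measured a barrier of about $0.75\,k_BT$ and reproduced it
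within DFT by assuming a wall potential with a dispersion tail and adjusting the
bulk density \cite{Bechinger}. They concluded that the barrier is not purely
entropic, and they remarked that at small densities the undisturbed profile can be
recovered from $\Phi_{dep}$.

A successful fit leaves open whether a different wall potential would give the same
forces. For ideal macromolecules this is the linear problem of spherical means of
one fixed radius \cite{John}. For interacting ones an exact inversion is known if
the probe is identical to a fluid particle \cite{Tip}. For other probes the existing
transform theories decompose the force into pressures between flat surface elements
and then use the superposition approximation, with the wall potential as an input
\cite{Amano}, or the hypernetted-chain closure \cite{Hashimoto}. Rigorous
expansions of depletion interactions address the forward problem \cite{Jansen}. We
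are not aware of a uniqueness or stability result for a large probe in an
interacting fluid.

Here we prove such a result. Its basis is an exact sum rule for the curvature of
$\Phi_{dep}$. We also give a reconstruction scheme with an error bound, show that for
a flat probe no restriction on the density is needed, and derive an upper bound on
the entropic barrier which makes the conclusion of Ref.~\cite{Bechinger} independent
of DFT.

The macromolecules interact by a radial, nonincreasing pair potential $\phi\ge0$
which vanishes beyond $\sigma=2r$. We take $\sigma$ as the unit of length and put
$f=1-e^{-\beta\phi}$ and $b=\int f\,d^3x$, with $\beta=(k_BT)^{-1}$. For hard spheres
of bulk density $\rho_b$ and packing fraction $\eta$ one has $\rho_bb=8\eta$. The
height $h$ of a macromolecule is measured from its position at contact with the
wall. A wall potential $V$ and the bulk activity $\zeta$ define the local activity
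$\lambda(h)=\zeta e^{-\beta V(h)}$, with $\lambda=0$ for $h<0$, and the undisturbed
profile $\rho(h)$. The probe, with $R\ge r$, excludes the centers from a ball $B$ of
radius $L=R+r\ge1$ whose lowest point is at height $t=z-2r$. We regard $\Phi_{dep}$
as a function of $t$ and introduce its reduced curvature
\begin{equation}
D(t)=\beta\Phi_{dep}''/(2\pi L).
\end{equation}
We fix $\phi$ and two numbers $M$ and $\Lambda$ with $\Lambda b<e=2.718\ldots$, and
call a measurable $\lambda$ admissible if
\begin{equation}\label{class}
0\le\lambda(h)\le\Lambda,\qquad |\lambda(h)-\zeta|\le M\zeta(1+h)^{-2}\qquad(h>0).
\end{equation}
No functional form or smoothness is prescribed, and $h^{-3}$ dispersion tails are
included. Below, $C$ denotes constants which depend only on $\phi$, $M$, and
$\Lambda$, as do those implied by $O(\cdot)$. The $L^2$ norm on the positive half
axis is written $\|\cdot\|$.

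Our main result is the following. {\em There is an $\epsilon_0>0$, depending only on
$\phi$, $M$, and $\Lambda$, such that for}
\begin{equation}\label{cond}
\zeta b\le1,\qquad \epsilon\equiv\zeta L^{-1/2}\le\epsilon_0
\end{equation}
{\em any two admissible walls in contact with the same bulk fluid obey}
\begin{equation}\label{main}
\|\lambda_1-\lambda_2\|+\|\rho_1-\rho_2\|\le C{\cal N},\qquad
{\cal N}=\|(1+t/L)(D_1-D_2)\|+L^{-3}\|\beta\Phi_{dep,1}-\beta\Phi_{dep,2}\|.
\end{equation}
In particular, $\Phi_{dep}(z)$ for $z>2r$ determines $V$ and $\rho$. The two walls
need not be close to each other. For hard spheres the first condition in
Eq.~(\ref{cond}) holds if $\eta\le1/16$, by Eq.~(\ref{activity}) below. The second
holds for all sufficiently large probes and, at low density, for all $R\ge r$. Some
decay has to be required in Eq.~(\ref{class}): already in an ideal gas a modulation
$\cos kh$ with $\tan kL=kL$, $k\ne0$, is invisible for $z>2r$.

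We first need bounds on the response of the fluid. For an activity field
$0\le a(\x)\le\Lambda$ of bounded support, with grand partition function $\Xi[a]$,
the density is $ay_a$, where
\begin{equation}
y_a(\x)=\frac{\delta\ln\Xi}{\delta a(\x)}=\frac{\Xi[a(1-f_\x)]}{\Xi[a]}
=\Big\langle\prod_i\big(1-f(\x-\x_i)\big)\Big\rangle\equiv e^{-q_a(\x)}
\end{equation}
and $f_\x=f(\x-\cdot)$. The product is at least $1-\sum_if(\x-\x_i)$. Hence the bulk
value $y_b=\rho_b/\zeta$ is at least $1-\rho_bb$, and for $\rho_bb<1$
\begin{equation}\label{activity}
\zeta b\le\rho_bb/(1-\rho_bb).
\end{equation}
Integrating the derivative of $\ln\Xi$ along $a_s=a(1-sf_\x)$ gives
\begin{equation}\label{rec}
q_a(\x)=\int_0^1ds\int d^3x'\,f_\x(\x')\,a(\x')\,y_{a_s}(\x'),
\end{equation}
so that $e^{-\Lambda b}\le y\le1$. Recursions of this type go back to Meeron
\cite{Meeron}. The threshold $e$ and the use of a square root to obtain a
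contraction are due to Michelen and Perkins \cite{MP}, whose idea we apply to the
functional derivatives $q^{(n)}$ and $y^{(n)}$ with respect to
$a(\x_1),\dots,a(\x_n)$.

Choose $\xi$ such that $\gamma=e^{3/\xi}(\Lambda b/e)^{1/2}<1$. Let $K_n$ be the
supremum of $y_a(\x)^{1/2}|q_a^{(n)}|\exp(\sum_i|\x-\x_i|/\xi)$ over all activities
and points in a finite box. It is finite, because $q^{(n)}$ is a polynomial in
bounded ratios of partition functions and Boltzmann factors. Differentiate
Eq.~(\ref{rec}) $n\le3$ times. Only one term on the right contains $q^{(n)}$. It
contributes at most $\gamma K_n$ to $K_n$, since $|\x-\x'|\le1$ and, by the
Cauchy--Schwarz inequality,
\[
y_a(\x)^{1/2}\int_0^1ds\int f_\x\,a\,y_{a_s}^{1/2}
\le(e^{-q}q\Lambda b)^{1/2}\le(\Lambda b/e)^{1/2}.
\]
The other terms consist of lower derivatives at points within unit distance of $\x$
and are bounded in terms of $K_1,\dots,K_{n-1}$. By induction $K_n\le C$
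independently of the box, so that
\begin{equation}\label{decay}
|y_a^{(n)}(\x;\x_1,\dots,\x_n)|\le C\prod_ie^{-|\x-\x_i|/\xi},\qquad n\le3.
\end{equation}
Linear interpolation between two activities then gives
\begin{equation}\label{lip}
|y_a^{(n)}-y_{a'}^{(n)}|\le C\prod_ie^{-|\x-\x_i|/\xi}
\int d^3x'\,e^{-|\x-\x'|/\xi}|a-a'|(\x'),\qquad n\le2.
\end{equation}
Thus $y$, $y^{(1)}$, and $y^{(2)}$ have infinite-volume limits with the same bounds,
and we use these from now on.

The depletion potential is $\beta\Phi_{dep}=W(t)-W(\infty)$, where
$W=\ln(\Xi[\lambda]/\Xi[\lambda1_{B^c}])$ is the work, in units of $k_BT$, needed to
empty $B$ \cite{DFT}. If $B$ moves rigidly, a functional $F[a1_{B^c}]$ changes at
the rate
\begin{equation}\label{move}
\dot F=-\oint_{\partial B}dS'\,(\dot\x'\cdot\n')\,a(\x')\,F^{(1)}(\x'),
\end{equation}
with $\n'$ the outward normal. In integrated form this needs no smoothness of $a$ or
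$f$. For linear $F$ it is a change of variables. The general case follows by
subdividing the motion, because by Eq.~(\ref{lip}) the kernel $F^{(1)}$ changes
during a step only in proportion to its length. Accordingly, derivatives are meant
almost everywhere.

For a point $\x$ at height $h$ let $Y(h,\mu)$ be the value of $y(\x)$ when $B$
touches $\x$ with a normal whose vertical component is $\mu=\cos\theta$. The contact
density there is $P(h,\mu)=\lambda(h)Y(h,\mu)$. Since $dS=2\pi L\,dh$ on a sphere,
Eq.~(\ref{move}) gives the familiar force formula \cite{Attard}
\[
W'(t)=2\pi L\int_t^{t+2L}dh\,\mu P(h,\mu),\qquad \mu=(h-t)/L-1.
\]
Changing $\theta$ at fixed $h$ rotates $B$ about $\x$, with
$|\dot\x'|\le|\x'-\x|$. The part of $\partial B$ within a distance $\varrho$ of any
point has an area of at most $4\pi\varrho^2$. Therefore Eqs.~(\ref{decay}) and
(\ref{move}) give $|\partial_\theta Y|\le C\zeta$ uniformly in $L$. We may thus
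differentiate once more at fixed $h$ and obtain the exact sum rule
\begin{equation}\label{sum}
D(t)=P(t,-1)+P(t+2L,1)-\int_{-1}^1d\mu\,
\big[\partial_\mu(\mu P)\big](t+L+L\mu,\mu),
\end{equation}
in which $\partial_\mu$ acts at fixed $h$. It contains no derivative of $\lambda$
and holds for every activity in $[0,\Lambda]$ which depends on $h$ only.

Now consider two admissible walls and put $u=\lambda_1-\lambda_2$. Along the
admissible path $\lambda=\lambda_2+su$,
\begin{equation}\label{lin}
P_1-P_2=\int_0^1ds\,\Big[Y\,u(h)+\lambda(h)\int_{B^c}d^3x'\,
y^{(1)}(\x;\x')\,u(h')\Big].
\end{equation}
Let $\Delta(h,\mu)$ be the difference between this expression and the one in which
$\lambda$ is replaced by $\zeta$ in all of space, with $u$ unchanged. By
Eq.~(\ref{move}) the $\theta$ derivative of the bracket consists of three terms: a
surface integral of $\lambda y^{(1)}$ multiplying $u(h)$, a surface integral of
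$y^{(1)}u$, and a combined surface and volume integral of $\lambda y^{(2)}u$. In
each term we replace the factors one at a time by their values for
$\lambda\equiv\zeta$. We use Eqs.~(\ref{decay}) and (\ref{lip}), the area bound, and
the inequality $|\lambda(h')-\zeta|\le C\zeta(1+h)^{-2}(1+|h-h'|)^2$, valid for
$h>0$ and all $h'$. The result is
\begin{equation}\label{Delta}
|\Delta|+|\partial_\theta\Delta|\le\zeta(1+h)^{-2}\int|u(h+s)|\,\nu_\theta(ds),
\end{equation}
where the positive measure $\nu_\theta$ is independent of $h$ and has a mass of at
most $C$. Equation~(\ref{sum}) now reads
\begin{equation}\label{split}
D_1-D_2=D_b+E.
\end{equation}
Here $D_b$ is the linear response of $D$ to $u$ in the uniform fluid, and $E$ is the
right-hand side of Eq.~(\ref{sum}) with $\Delta$ in place of $P$. All heights in
Eq.~(\ref{sum}) are at least $t$, and
$\int_0^\pi d\theta\,[1+L(1+\cos\theta)]^{-2}\le CL^{-1/2}$. Minkowski's inequality
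therefore gives
\begin{equation}\label{E}
\|tE\|\le C\zeta\|u\|,\qquad \|E-\Delta(\cdot,-1)\|\le C\epsilon\|u\|.
\end{equation}

The term $D_b$ follows from spherical symmetry. Let $\zeta y_B(s)$ be the density at
distance $s$ from an isolated ball $B$ in the bulk fluid, and put $y_c=y_B(0)$ and
$G(s)=(1+s/L)[y_B(s)-y_b]$. By Eqs.~(\ref{decay})--(\ref{move}),
$|G|+|G'|\le C\zeta e^{-s/(3\xi)}$. The first variation of $W$ is
$\int u\,(y_b-1_{B^c}y_B)\,d^3x$. After lateral integration its kernel is an even
function of the height $s$ above the center of $B$. The derivative of this kernel is
$-2\pi sy_b$ for $0<s<L$ and $2\pi LG(s-L)$ for $s>L$. For any function $F$ we write
$F_-=F(t)$, $F_+=F(t+2L)$, and $\bar F=(2L)^{-1}\int_t^{t+2L}F$. A second derivative
then yields
\begin{equation}\label{Db}
D_b=v_-+\tilde v_+-2y_b\bar u,
\end{equation}
where
\begin{equation}\label{v}
v=y_bu+g'=y_cu+\int_0^\infty ds\,G'(s)\,u(\cdot-s),\qquad
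g=\int_0^\infty ds\,G(s)\,u(\cdot-s).
\end{equation}
The functions $\tilde v=y_bu-\tilde g'$ and $\tilde g$ are defined by the same
integrals with $u(\cdot+s)$.

For $\zeta b\le1$ no information is lost in passing from $u$ to $v$. To see this,
consider activities $a\le\zeta$ and put
$I_a(\x)=\int d^3x_1\,a(\x_1)|q_a^{(1)}(\x;\x_1)|$ and $X=\int f_\x a\le1$.
Equation~(\ref{rec}) implies
\[
I_a(\x)\le\int_0^1ds\int f_\x\,a\,y_{a_s}(1+I_{a_s}).
\]
Let $\Theta\ge1$ be the smallest number such that
$y(1+I)\le\Theta(\frac34+\frac98y)$ for all such $a$ and all $\x$. Then
$I\le\Theta(\frac34X+\frac98q)$, and hence
\[
1+I\le\Theta\left(\tfrac74+\tfrac98q\right)
\le\Theta\left(\tfrac34e^q+\tfrac98-\tfrac1{32}\right).
\]
The last step follows from $e^q\ge1+q+q^2/2$ and $(q-\frac12)^2\ge0$. Since
$y=e^{-q}\ge1/e$, this contradicts the minimality of $\Theta$ unless $\Theta=1$. On
the surface of the isolated ball $q\le X\le\zeta(b/2+C/L)$, so that there
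$I\le31/32$ if $\epsilon_0$ is small. Translating the ball in Eq.~(\ref{move}) gives
$|y_B'|\le\zeta\oint|y^{(1)}|dS'$. We integrate this over $B^c$ and use the symmetry
of $y^{(1)}$ in its two arguments. Together with
$\int|y_B-y_b|\,ds\le\int s|y_B'|\,ds$ this gives
\[
\int_0^\infty|G'|\,ds\le\int_0^\infty(1+s/L)^2|y_B'|\,ds\le\tfrac{31}{32}\,y_c.
\]
It follows from Eq.~(\ref{v}) that
\begin{equation}\label{coercive}
\|v\|\ge\|u\|/(32e).
\end{equation}

The main obstacle is that the two poles of the probe enter Eq.~(\ref{Db}) with equal
strength and can cancel each other. In an ideal gas, where $v=\tilde v=u$ and
$y_b=1$, one finds that $(u_+-u_-)D_b$ is the $t$ derivative of
$2L(\overline{u^2}-\bar u^2)$. A perturbation with $D_b=0$ thus has the same
variance in every window of length $2L$, and if it decays this variance is zero. The
following argument, a variant of the positive-commutator method \cite{Mourre},
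carries this observation over to the interacting fluid.

Let $\alpha$ be an even and $\omega$ an odd measure, and let $|w'|\le1/L$. In the
integral $J=\int dc\,w(c)\iint u(c+s)u(c+s')\,\alpha(ds)\,\omega(ds')$ we reverse the
signs of $s$ and $s'$ and then shift $c$ by $s+s'$. This turns $w(c)$ into
$-w(c+s+s')$. The average of the two forms gives
\begin{equation}\label{comm}
|J|\le\frac{\|u\|^2}{2L}\iint|s+s'|\,|\alpha|(ds)\,|\omega|(ds').
\end{equation}
Applied to $(v+\tilde v)(v-\tilde v)$, it shows that $\int w\tilde v^2$ and
$\int wv^2$ differ by $O(\zeta/L)\|u\|^2$.

We now put $m=y_b\bar u-(g_-+\tilde g_+)/2L$. Then $2Lm'=\tilde v_+-v_-$ and
$m=\bar v-(g_++\tilde g_+)/2L$, and Eq.~(\ref{Db}) implies
\begin{equation}\label{flux}
(v_--\tilde v_+)\big[D_b+(g_-+\tilde g_+)/L\big]=v_-^2-\tilde v_+^2+2L(m^2)'.
\end{equation}
We multiply by $t/L$ and integrate over $t>0$. All integrals converge and no
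boundary term arises, because $u=O((1+h)^{-2})$. With respect to the center $c=t+L$,
the factor $v_--\tilde v_+$ has an odd kernel of mass $O(1)$, and
$(g_-+\tilde g_+)/L$ has an even kernel of mass $O(\zeta/L)$. Their first absolute
moments are $O(L)$ and $O(\zeta)$. By Eq.~(\ref{comm}) their product contributes
$O(\zeta/L)\|u\|^2$. On the right we integrate the last term by parts and, with an
error of the same order, replace $\tilde v^2$ by $v^2$ and $m$ by $\bar v$. Since
\[
\int_0^\infty dt\,\frac tL\,(v_-^2-v_+^2)=\int_0^\infty dh\,\min(h/L,2)\,v^2
=2\int_0^\infty dt\,\overline{v^2},
\]
we obtain
\begin{equation}\label{var}
2\int_0^\infty dt\,\big(\overline{v^2}-\bar v^2\big)
=\int_0^\infty dt\,\frac tL\,(v_--\tilde v_+)D_b+O(\zeta/L)\|u\|^2\le CQ,
\end{equation}
with $Q={\cal N}\|u\|+{\cal N}^2+\epsilon\|u\|^2$. The last step uses
Eqs.~(\ref{split}) and (\ref{E}).

The mean $\bar v$ is controlled by $\Phi_{dep}$ itself. Both walls have the same
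$W(\infty)$, and along the path used in Eq.~(\ref{lin})
\[
W_1-W_2=\int_0^1ds\int d^3x\,u\,\big(y_\lambda-1_{B^c}\,y_{\lambda1_{B^c}}\big).
\]
By Eq.~(\ref{lip}) the bracket equals $y_b+O(\zeta(1+h)^{-2})$ inside $B$. At
distance $s$ outside $B$ it is $O(\zeta e^{-s/(2\xi)})$, which gives a contribution
of norm $O(\zeta L^2)\|u\|$. Let $\langle\cdot\rangle_B$ denote the average over
$B$. Its kernel has $L^2$ norm $O(L^{-1/2})$, and
$\int(1+h)^{-2}|u|\,dh\le\|u\|$. Moreover
$\|\langle g'\rangle_B\|\le C\zeta\|u\|/L$. Consequently
\[
\big\|(W_1-W_2)/|B|-\langle v\rangle_B\big\|\le C\epsilon\|u\|.
\]
The Cauchy--Schwarz inequality gives
$(\langle v\rangle_B-\bar v)^2\le\frac15(\overline{v^2}-\bar v^2)$. With
Eq.~(\ref{var}) we conclude that $\int_0^\infty\overline{v^2}\,dt\le CQ$. This
bounds the last two terms of Eq.~(\ref{Db}). Indeed,
$y_b\bar u=\bar v-(g_+-g_-)/2L$, and
$\|\tilde v_+\|^2\le\int_0^\infty\min(h/L,2)\,\tilde v^2dh$, where $\tilde v$ may
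again be replaced by $v$. Equations~(\ref{split}) and (\ref{E}) thus leave only the
lower pole:
\begin{equation}\label{pole}
\|v+\Delta(\cdot,-1)\|^2\le CQ.
\end{equation}

The lower pole senses almost exclusively the fluid beneath it. The points outside $B$
and above the pole occupy an area of at most $\pi\varrho^3/L$ on a sphere of radius
$\varrho$ around the pole. Omitting them from $\Delta(t,-1)$ causes an error of norm
$O(\zeta/L)\|u\|$. What remains of $v+\Delta(\cdot,-1)$ is a Volterra operator,
\[
(Au)(t)=k_0(t)u(t)+\int_0^tdh\,k(t,h)u(h),\qquad k_0\ge e^{-\Lambda b},\quad|k|\le C,
\]
with $\|Au\|^2\le CQ$. We split $u=u_<+u_>$ at a height $\ell$. The bound
(\ref{Delta}) also holds for the truncated $\Delta$. Together with
Eq.~(\ref{coercive}) it allows us to choose $\ell\le C$ such that
$\|Au_>\|\ge\|u_>\|/(64e)$. On $[0,\ell]$ Gronwall's inequality gives
$\|u_<\|\le C\|Au\|$, and furthermore $\|Au_>\|\le\|Au\|+C\|u_<\|$. Altogether
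\[
\|u\|^2\le C\big({\cal N}\|u\|+{\cal N}^2+\epsilon\|u\|^2\big),
\]
so that $\|u\|\le C{\cal N}$ if $\epsilon_0$ is small. Finally $\rho=\lambda y$ and
Eq.~(\ref{lip}) imply $\|\rho_1-\rho_2\|\le C\|u\|$. This completes the proof of
Eq.~(\ref{main}).

If the two potentials agree beyond a given height $\ell$, the restriction
$\zeta b\le1$ is unnecessary. For $2L>\ell$ one then has $\tilde v_+=0$ and
$\|\bar u\|\le(\ell/2L)^{1/2}\|u\|$. Equations~(\ref{split})--(\ref{Db}) give
$\|Au\|\le{\cal N}+C[(1+\ell)/L]^{1/2}\|u\|$ directly. By Gronwall's inequality,
Eq.~(\ref{main}) holds for large $L$ in the whole range $\Lambda b<e$, with
constants depending on $\ell$.

According to Eq.~(\ref{main}), the activities of any sequence of admissible trial
walls whose misfit ${\cal N}$ tends to zero converge to the true one. For large
probes there is also a direct reconstruction. The argument leading to
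Eq.~(\ref{Delta}) gives
$|P-\zeta y_c|+|\partial_\theta P|\le C\zeta(1+h)^{-2}$, so that Eq.~(\ref{sum})
becomes $D(t)=P(t,-1)-\zeta y_c+O(\epsilon)$. Replacing $B$ by its tangent half space
changes $Y$ and $y_c$ by $O(\zeta/L)$. The contact density at a planar hard wall is
$\beta p_b$, with $p_b$ the bulk pressure \cite{HM}. Hence, uniformly in $t>0$ and
for all admissible walls,
\begin{equation}\label{derj}
D(t)+\beta p_b=\lambda(t)\,Y_\infty[\lambda](t)+O(\epsilon),
\end{equation}
where $Y_\infty[\lambda](t)$ is the value of $y$ at height $t$ for the activity
$\lambda1_{h<t}$. This is the Derjaguin relation for the force gradient
\cite{Derjaguin}, here with an error bound. Starting from any
$0\le\lambda^{(0)}\le\Lambda$ we define
$\lambda^{(n+1)}=(D+\beta p_b)/Y_\infty[\lambda^{(n)}]$, truncated to $[0,\Lambda]$.
By Eq.~(\ref{lip}) the errors $e_n=|\lambda^{(n)}-\lambda|$ obey
$e_{n+1}(t)\le C\epsilon+C\int_0^te_n$, and therefore
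\begin{equation}
e_n(t)\le C\epsilon\,e^{Ct}+\Lambda(Ct)^n/n!\,.
\end{equation}
The wall potential is thus recovered layer by layer, as in the layer stripping used
in impedance imaging \cite{Layer}. Since $Y_\infty\le1$, Eq.~(\ref{derj}) also gives
a test which requires no iteration. Wherever $D(t)$ exceeds $\zeta-\beta p_b$ by more
than $C\epsilon$, the wall potential $V(t)$ is negative.

For a flat hard probe parallel to the wall, the force curve determines $\lambda$ at
{\em every} density. We now allow $\Lambda$ to be arbitrary and assume no decay of
$V$. Let $\psi(t)$ be $\ln\Xi$ per area of the slab $0<h<t$. The force per area is
$k_BT\psi'(t)-p_b$, and it fixes $\psi$ because $\psi=0$ for $t\le0$. For a slab of
finite area,
\[
\psi_1(t)-\psi_2(t)=\int_0^tdh\,u(h)\,\hat y_t(h),
\]
where $\hat y_t\ge e^{-\Lambda b}$ is $y$ averaged laterally and along the path
$\lambda_2+su$. The product formula for $y$ gives
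$|y(\x)-y(\x')|\le\Lambda\int|f_\x-f_{\x'}|\le2\pi\Lambda|\x-\x'|$, because $f$ is a
superposition, of total weight at most one, of indicator functions of balls of
radius at most one. We integrate by parts with $U(t)=\int_0^tu$ and apply Gronwall's
inequality:
\begin{equation}\label{plate}
|U(t)|\le\exp\big(\Lambda b+2\pi\Lambda e^{\Lambda b}\,t\big)\,
\max_{t'\le t}|\psi_1(t')-\psi_2(t')|.
\end{equation}
The constants are independent of the area. As the area grows, $\psi$ converges by
subadditivity, and it does so locally uniformly because $0\le\psi'\le\Lambda$. Hence
Eq.~(\ref{plate}) holds for infinite plates, and equal forces imply $u=0$ almost
everywhere. No decay of correlations has been used, so this remains true in the
presence of layering or freezing transitions.

We finally ask how large a barrier entropy alone can produce. Consider hard spheres
at a hard wall, with $\chi=\zeta b<1$. Differentiating Eq.~(\ref{rec}) once and
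iterating gives a convergent series for $q^{(1)}$. Its $n$th term has the sign
$(-1)^{n-1}$ and a modulus of at most $\zeta^{n-1}f^{*n}$, where $f^{*n}$ is the
$n$-fold convolution. Thus for all $a\le\zeta$
\[
-y^{(1)}=y\,q^{(1)}\le\Gamma\equiv\sum_{n\ {\rm odd}}\zeta^{n-1}f^{*n}.
\]
Let $H$ be the half space $h<0$ and $\delta=\max(0,-t)\le1$. In the bulk we empty
$B$ in two steps. Emptying the cap $B\cap H$ costs at least
$\zeta e^{-\chi}\pi\delta^2(L-\delta/3)$. The work of then emptying $B\setminus H$
differs from $W(t)$ only through the presence of fluid in $H\setminus B$. Scaling
the activities in these two regions independently from $0$ to $\zeta$, we find
\begin{equation}\label{twostep}
\beta\Phi_{dep}\le-\pi L\zeta\kappa\delta^2
+\zeta^2\int_{B\setminus H}d^3x\int_Hd^3x'\,\Gamma(\x-\x'),
\qquad\kappa=e^{-\chi}\Big(1-\frac1{3L}\Big).
\end{equation}
The cross section of $B$ at height $h$ is at most $2\pi L(h+\delta)$. The double
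integral is therefore at most $2\pi L\int_{h>0}d^3x\,\Gamma\,(h^2/2+\delta h)$. Now
$f^{*n}/b^n$ is the distribution of a sum of $n$ independent symmetric steps, with
total vertical variance $n/5$. Its second moment over $h>0$ is $n/10$, and its first
moment over $h>0$ is at most $\frac12\sqrt{n/5}\le n/(2\sqrt5)$. With
$S=\sum_{n\ {\rm odd}}n\chi^{n-1}=(1+\chi^2)/(1-\chi^2)^2$, the last term of
Eq.~(\ref{twostep}) is at most $\pi L\zeta\chi S(1/10+\delta/\sqrt5)$. Maximizing
over $\delta$ and using $\pi\zeta=3\chi/4$ we obtain, for all $z\ge0$ and $R\ge r$,
\begin{equation}\label{barrier}
\beta\Phi_{dep}(z)\le\frac3{80}\,\frac{R+r}{r}\,\chi^2S
\Big(1+\frac{\chi S}{2\kappa}\Big).
\end{equation}

The leading term, $\frac{12}5\eta^2(R+r)/r$, agrees for $R\gg r$ with the
second-order virial result \cite{Mao}, but Eq.~(\ref{barrier}) includes all higher
orders. The experiment of Ref.~\cite{Bechinger} has $R=5\,\mu$m and $r=107$~nm, and
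the barrier of about $0.75\,k_BT$ was found at $\rho_b=6.3\,\mu{\rm m}^{-3}$.
Equation~(\ref{activity}) gives $\chi<0.35$, so that $S<1.46$, $\kappa>0.69$, and
$\Phi_{dep}<0.44\,k_BT$. At the density $4.1\,\mu{\rm m}^{-3}$ fitted there, one has
$\chi<0.203$ and $\Phi_{dep}<0.10\,k_BT$. Hard spheres of this size at a hard wall
thus cannot produce the reported barrier at either density.

These numbers do not depend on $\epsilon_0$ or $C$. We have not evaluated those two
constants and therefore do not claim that this particular experiment satisfies
Eq.~(\ref{cond}). We also note that the inversion presupposes a hard probe and a
known pair potential, and that Eq.~(\ref{main}) involves two derivatives of the data,
as is necessary already for an ideal gas.

In summary, under the conditions (\ref{class}) and (\ref{cond}) a single depletion
potential identifies the interaction between the macromolecules and the wall,
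together with their undisturbed density profile, with an error proportional to the
misfit. For flat probes the wall potential is identified at all densities. Energetic
contributions to depletion forces can therefore be detected by an exact inequality
and determined without assuming their functional form.

\begin{thebibliography}{99}
\bibitem{AO} S. Asakura and F. Oosawa, J. Chem. Phys. {\bf 22}, 1255 (1954).
\bibitem{Mao} Y. Mao, M.E. Cates, and H.N.W. Lekkerkerker, Physica A {\bf 222}, 10
(1995).
\bibitem{DFT} B. G\"otzelmann, R. Roth, S. Dietrich, M. Dijkstra, and R. Evans,
Europhys. Lett. {\bf 47}, 398 (1999); R. Roth, R. Evans, and S. Dietrich, Phys. Rev.
E {\bf 62}, 5360 (2000).
\bibitem{Bechinger} C. Bechinger, D. Rudhardt, P. Leiderer, R. Roth, and S. Dietrich,
Phys. Rev. Lett. {\bf 83}, 3960 (1999).
\bibitem{Louis} A.A. Louis, E. Allahyarov, H. L\"owen, and R. Roth, Phys. Rev. E
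{\bf 65}, 061407 (2002).
\bibitem{John} F. John, {\em Plane Waves and Spherical Means Applied to Partial
Differential Equations} (Interscience, New York, 1955).
\bibitem{Tip} M. Watkins and B. Reischl, J. Chem. Phys. {\bf 138}, 154703 (2013);
K. Amano, K. Suzuki, T. Fukuma, and H. Onishi, arXiv:1212.1888.
\bibitem{Amano} K. Amano {\em et al.}, Phys. Chem. Chem. Phys. {\bf 18}, 15534
(2016); J. Phys. Chem. B {\bf 122}, 4592 (2018). For the conversion of forces into
pressures see also K. Hashidate, R. Iwayasu, T. Otake, and K. Amano,
arXiv:2601.06797.
\bibitem{Hashimoto} K. Hashimoto and K. Amano, arXiv:1702.02720.
\bibitem{Jansen} S. Jansen and D. Tsagkarogiannis, arXiv:1903.01825.
\bibitem{Meeron} E. Meeron, Phys. Rev. Lett. {\bf 25}, 152 (1970).
\bibitem{MP} M. Michelen and W. Perkins, arXiv:2008.00972; arXiv:2202.08753.
\bibitem{Attard} P. Attard, J. Chem. Phys. {\bf 91}, 3083 (1989).
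\bibitem{Mourre} E. Mourre, Commun. Math. Phys. {\bf 78}, 391 (1981).
\bibitem{HM} J.-P. Hansen and I.R. McDonald, {\em Theory of Simple Liquids}, 4th ed.
(Academic, Oxford, 2013).
\bibitem{Derjaguin} J.R. Henderson, Physica A {\bf 313}, 321 (2002); M. Oettel,
Phys. Rev. E {\bf 69}, 041404 (2004).
\bibitem{Layer} E. Somersalo, M. Cheney, D. Isaacson, and E. Isaacson, Inverse
Problems {\bf 7}, 899 (1991).
\end{thebibliography}
\end{document}
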